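\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\dv}{\operatorname{div}}

\title[Homogenization of mean field games with degenerate viscosity]
{Homogenization of mean field games with local coupling and degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak solutions of the mean field game system
\[
\begin{cases}
-\partial_tu-\eps A(\frac x\eps):D^2u+H(\frac x\eps,Du)=f(\frac x\eps,m),\\
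\partial_tm-\eps D^2:\big(A(\frac x\eps)m\big)-\dv\big(mD_pH(\frac x\eps,Du)\big)=0
\end{cases}
\]
homogenize as $\eps\to0_+$, in periodic and in stationary ergodic media. The matrix $A\ge0$ may degenerate, the data need not be well prepared, and the limit need not be smooth. Both the effective system and the oscillations of the density are described by stochastic Mather measures that pay a congestion cost.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n:=\R^n/\mathbb Z^n$, $T>0$ and $Q:=(0,T)\times\T^n$. The \emph{medium} is a countably generated probability space $(\Omega,\mathbb P)$ with a jointly measurable, measure preserving and ergodic action $(\tau_y)_{y\in\R^n}$. Periodic media are the case $\Omega=\T^n$, $\tau_y\om=\om+y$. Fix $r,q>1$, with conjugate exponents $r',q'$, and define $s>1$ by $s'=rq'$. The coefficients $A,H,f$ are measurable in $\om$ and satisfy the following, for one constant $C_0$ and all $\om\in\Omega$.
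\begin{itemize}
\item[(H1)] $A=\sigma\sigma^t$, where $|\sigma(\om)|\le C_0$ and $|\sigma(\tau_y\om)-\sigma(\om)|\le C_0|y|$.
\item[(H2)] $H(\om,\cdot)$ is convex and $C^1$, the map $(y,p)\mapsto H(\tau_y\om,p)$ is continuous, and
\[
C_0^{-1}|p|^r-C_0\le H(\om,p)\le C_0(1+|p|^r).
\]
\item[(H3)] $f(\om,\cdot)$ is strictly increasing on $[0,\infty)$ with $f(\om,0)=0$, the map $(y,m)\mapsto f(\tau_y\om,m)$ is continuous, and
\[
C_0^{-1}m^{q-1}-C_0\le f(\om,m)\le C_0(1+m^{q-1}).
\]
\end{itemize}
At the points $x$ of the cube $U:=(0,1)^n$ with $\operatorname{dist}(x,\partial U)\ge\eps$, let $A_\eps,H_\eps,f_\eps$ be the values of $A,H,f$ at $\tau_{x/\eps}\om$. In the remaining layer, continue them in any way that makes them periodic and preserves (H1)--(H3) in the variable $x/\eps$, uniformly in $\eps$. For example, interpolate between $(\sigma,H,f)$ and $(0,|p|^r,m^{q-1})$. No layer is needed if the medium is periodic and $1/\eps\in\mathbb N$. We study
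\begin{equation}\label{eq:mfg}\tag{MFG$_\eps$}
\begin{cases}
-\partial_tu_\eps-\eps A_\eps:D^2u_\eps+H_\eps(x,Du_\eps)=f_\eps(x,m_\eps)&\text{in }Q,\\
\partial_tm_\eps-\eps D^2:(A_\eps m_\eps)-\dv\big(m_\eps D_pH_\eps(x,Du_\eps)\big)=0&\text{in }Q,\\
m_\eps(0)=m^0_\eps,\qquad u_\eps(T)=u^T_\eps .
\end{cases}
\end{equation}
The data may be independent of $\eps$, or may oscillate in a way unrelated to the medium:
\begin{itemize}
\item[(H4)] $m^0_\eps\in C^1(\T^n)$ are probability densities with $C_0^{-1}\le m^0_\eps\le C_0$ and $\eps|Dm^0_\eps|\le C_0$, and they converge weakly to $m^0$. The functions $u^T_\eps\in C^2(\T^n)$ converge uniformly to a Lipschitz function $u^T$. The limits $m^0,u^T$ do not depend on $\om$.
\end{itemize}

To describe the limit, set
\begin{gather*}
L(\om,v):=\sup_p\{-p\cdot v-H(\om,p)\},\qquad F(\om,m):=\int_0^mf(\om,t)\,dt,\\
\Psi(\om,m,w):=mL(\om,w/m)+F(\om,m)\qquad(m>0),
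\end{gather*}
with $\Psi(\om,0,0)=0$ and $\Psi=+\infty$ elsewhere. For a mass $M$ and a flux $J$, let
\begin{equation}\label{eq:Psibar}
\ol\Psi(M,J):=\min\big\{\E\,\Psi(\cdot,\mu,\nu):\ \dv\nu=D^2:(A\mu),\ \E\mu=M,\ \E\nu=J\big\}.
\end{equation}
The minimizer $(\mu_{M,J},\nu_{M,J})$ is the \emph{stochastic Mather measure} of $(M,J)$; see Section \ref{s2}. The function
\[
\ol K(a,p):=\sup_{M,J}\{-aM-p\cdot J-\ol\Psi(M,J)\}
\]
is $C^1$, and for $M>0$ the relation
\begin{equation}\label{eq:Hbar}
-D\ol K\big(\ol H(p,M),p\big)=\big(M,\,-M\,\ol b(p,M)\big)
\end{equation}
determines $\ol H(p,M)\in\R$ and $\ol b(p,M)\in\R^n$. The \emph{effective system} is
\begin{equation}\label{eq:eff}\tag{MFG$_0$}
\begin{cases}
-\partial_tu+\ol H(Du,m)=0,\qquad \partial_tm-\dv\big(m\,\ol b(Du,m)\big)=0&\text{in }Q,\\
m(0)=m^0,\qquad u(T)=u^T.
\end{cases}
\end{equation}
Weak solutions are specified in Definitions \ref{def:weak} and \ref{def:eff}. We write $w_\eps:=-m_\eps D_pH_\eps(x,Du_\eps)$ for the flux.

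\begin{thm}\label{thm:1}
Assume {\rm(H1)--(H4)}. For almost every $\om$, and for every $\om$ if the medium is periodic, any family $(u_\eps,m_\eps)$ of weak solutions of \eqref{eq:mfg} has the following properties.
\begin{enumerate}
\item Every sequence $\eps\to0_+$ has a subsequence along which $u_\eps\to u$ in $L^1(Q)$ and $(m_\eps,w_\eps)\rightharpoonup(m,w)$ in $L^q\times L^s$, where $(u,m,w)$ is a weak solution of \eqref{eq:eff}.
\item All weak solutions of \eqref{eq:eff} have the same $(m,w)$, and the same $u$ a.e.\ on $\{m>0\}$. Hence, for the whole family,
\[
m_\eps\rightharpoonup m,\qquad w_\eps\rightharpoonup w,\qquad u_\eps\to u\ \text{ in }L^1(\{m>0\}).
\]
\item Cut $(0,T)\times U$ into $2^{k(n+1)}$ congruent dyadic boxes, and let $Z_k(t,x)$ be the mean of $(m,w)$ over the box containing $(t,x)$. Then
\[
\lim_{k\to\infty}\ \limsup_{\eps\to0_+}\int_Q\big|m_\eps(t,x)-\mu_{Z_k(t,x)}(\tau_{x/\eps}\om)\big|\,dx\,dt=0 .
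\]
\end{enumerate}
\end{thm}

Item (3) says that the density oscillates exactly like the Mather measure selected by its local mass and flux. In particular, ill-prepared data leave no fast oscillation in time.

\subsection{Background and strategy}

The homogenization of a single convex Hamilton--Jacobi equation is well understood. It goes back to \cite{LPV}; for viscous equations in random media see \cite{KRV,LS05,AT}. These results do not apply to the mean field game system of Lasry and Lions \cite{LL} when the coupling is local. The term $f_\eps(x,m_\eps)$ is then an unknown that oscillates at the scale of the medium, and the system has no comparison principle.

Cesaroni, Dirr and Marchi \cite{CDM} considered \eqref{eq:mfg} in a periodic medium, with $A=I$ and a quadratic Hamiltonian. They derived the effective system, showed that it generally loses the mean field game structure, and proved convergence for special data. The closest earlier work is that of Lions and Souganidis \cite{LS20}, also for periodic media and nondegenerate viscosity. They treat general data when the coupling is smoothing. For local couplings they assume that the effective system has a smooth solution and that the initial and terminal data are well prepared. A stationary first order model was homogenized in \cite{FGY}.

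To our knowledge, convergence for local couplings without those two assumptions has remained open, even for $A=I$ in a periodic medium. Theorem \ref{thm:1} removes both. It also covers degenerate diffusions, including $A=0$, and random media. A two-scale expansion is not available in this generality: when $A=0$ the cell problem, an ergodic game of the kind studied in \cite{Ca,CG}, can have several solutions and nonsmooth ones \cite{GMT,MTe}.

We use instead convex duality and local averages. The argument resembles the scheme by which Zhang \cite{Z} identifies the vanishing discount limit for Hamilton--Jacobi equations that are nonlinear in the unknown and have degenerate viscosity. That scheme builds on Evans' adjoint method \cite{Ev}, on Gomes' stochastic Mather measures \cite{Go}, and on the work of Mitake and Tran \cite{MT}. It produces Mather measures as limits of adjoint densities, and then traps the limit between two estimates. One integrates the equation against Mather measures. The other integrates against the adjoint density. A commutation lemma compensates for the lack of ellipticity, a device we also use.

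In \eqref{eq:mfg} the second equation is already the adjoint of the linearization of the first, so $m_\eps$ is the adjoint density. Averaging it at the scale of the medium gives competitors in \eqref{eq:Psibar}, hence a lower estimate (Lemma \ref{lem:low}). Averaging the first equation and integrating it against Mather measures gives an upper estimate (Lemma \ref{lem:up}). The energy identity then forces both to be equalities. The delicate point is the commutation lemma (Lemma \ref{lem:com}). Gradients are only in $L^r$ and the measures are unbounded, so the commutator has to be absorbed by the Hamiltonian.

Several tools are borrowed. The convex duality and the notion of weak solution come from \cite{LL,CG,CGPT}, as does the use of a maximum of two solutions to prove uniqueness. Our local averages are a form of stochastic two-scale convergence \cite{ZP}. The minimax formula \eqref{eq:minimax} is an analogue of the one in \cite{KRV}, and the convergence of the commutator is that of DiPerna and Lions \cite{DL}.

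\subsection{Organization of the article}

Section \ref{s2} contains the uniform estimates, the Mather measures, and the analysis of the adjoint equation. Section \ref{s3} proves the two estimates and Theorem \ref{thm:1}, and ends with a remark on its scope. The cell problem and the uniqueness for \eqref{eq:eff} are treated in the Appendix.

\section{Stochastic Mather measures of the medium}\label{s2}

The constants $c,C>0$ never depend on $\eps$. Put
\[
F^*(\om,\alpha):=\sup_{m\ge0}\{m\alpha-F(\om,m)\},\qquad K(\om,a,p):=F^*\big(\om,H(\om,p)-a\big).
\]
The function $F^*$ is nonnegative and nondecreasing in $\alpha$, and it vanishes exactly for $\alpha\le0$. Moreover
\begin{equation}\label{eq:conj}
\Psi(\om,m,w)=\sup_{a,p}\{-am-p\cdot w-K(\om,a,p)\}.
\end{equation}
By (H2), (H3) and Young's inequality,
\begin{equation}\label{eq:growth}
\begin{gathered}
c|v|^{r'}-C\le L\le C(1+|v|^{r'}),\qquad c\alpha_+^{q'}-C\le F^*\le C(1+\alpha_+^{q'}),\\
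\Psi\ge c(|m|^q+|w|^s)-C,\qquad 0\le K\le C(1+|a|^{q'}+|p|^{s'}).
\end{gathered}
\end{equation}
Note that $s<q$. The map $(y,v)\mapsto L(\tau_y\om,v)$ is continuous. Since $L$ and $F$ are strictly convex, $\Psi(\om,\cdot,\cdot)$ is strictly convex on its domain. We write $\Psi_\eps,F^*_\eps$ for the functions built from $H_\eps,f_\eps$.

\begin{defn}[weak solution]\label{def:weak}
Let $u_\eps\in L^1(Q)$ with $Du_\eps\in L^r$, and let $0\le m_\eps\in L^q(Q)$. Put $\alpha_\eps:=f_\eps(x,m_\eps)$ and $I_\eps(t):=\int u_\eps(t)m^0_\eps\,dx$. The pair is a weak solution of \eqref{eq:mfg} if $\Psi_\eps(x,m_\eps,w_\eps)\in L^1$ and the following hold.
\begin{itemize}
\item For all $0\le\phi\in C^1(\ol Q)$ with $\phi(0)=0$,
\begin{equation}\label{eq:hj}
\int_Q\Big(u_\eps\partial_t\phi+\eps Du_\eps\cdot\dv(A_\eps\phi)+\phi H_\eps(x,Du_\eps)\Big)\le\int_Q\phi\,\alpha_\eps+\int u^T_\eps\phi(T).
\end{equation}
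\item There is a probability measure $m_\eps(T)$ such that, for all $\phi\in C^2(\ol Q)$,
\begin{equation}\label{eq:fp}
\int_Q\big(m_\eps\partial_t\phi+w_\eps\cdot D\phi+\eps m_\eps A_\eps:D^2\phi\big)=\int\phi(T)\,dm_\eps(T)-\int\phi(0)m^0_\eps .
\end{equation}
\item The energy identity holds:
\begin{equation}\label{eq:energy}
I_\eps(0+)=\int_Q\big(\Psi_\eps(x,m_\eps,w_\eps)+F^*_\eps(x,\alpha_\eps)\big)+\int u^T_\eps\,dm_\eps(T).
\end{equation}
\end{itemize}
\end{defn}

The limit $I_\eps(0+)$ exists by \eqref{eq:I} below. Since $F(m)+F^*(f(m))=mf(m)$, these are the conditions of \cite{CGPT}. That paper proves, under our hypotheses, that weak solutions exist if $r\ge q'$ or $A=0$. Classical solutions are weak solutions. We use no relation between $r$ and $q$.

\begin{prop}[uniform estimates]\label{prop:est}
Weak solutions satisfy
\[
\|u_\eps\|_{L^r(0,T;W^{1,r})}+\|m_\eps\|_{L^q}+\|w_\eps\|_{L^s}+\|\alpha_\eps\|_{L^{q'}}+\|\Psi_\eps(x,m_\eps,w_\eps)\|_{L^1}\le C,
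\]
and $\{u_\eps\}$ is precompact in $L^1(Q)$. If $u_\eps\to u$ along a sequence $\eps\to0_+$, then $u\in BV(Q)$, $Du\in L^r$, the singular part of $\partial_tu$ is nonnegative, $u(T-)\le u^T$, and
\begin{equation}\label{eq:init}
\limsup I_\eps(0+)\le\int u(0+)\,m^0 .
\end{equation}
\end{prop}

\begin{proof}
By (H1) and (H4), $\eps\dv(A_\eps m^0_\eps)$ is uniformly bounded. Take $\phi=\zeta(t)m^0_\eps(x)$ in \eqref{eq:hj}. By (H2) and Young's inequality,
\begin{equation}\label{eq:I}
-I_\eps'+c\int|Du_\eps|^rdx\le C+C\int\alpha_\eps\,dx,\qquad I_\eps(T-)\le C,
\end{equation}
in the sense of distributions. Therefore
\[
I_\eps(0+)+c\|Du_\eps\|_{L^r}^r\le C+C\int_Qm_\eps^{q-1}.
\]
Comparing with \eqref{eq:energy} and \eqref{eq:growth}, we obtain all the bounds except the one on $u_\eps$ itself, and also $|I_\eps(0+)|\le C$. Then \eqref{eq:I} gives $|I_\eps|\le C$, and Poincar\'e's inequality bounds $u_\eps$.

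By \eqref{eq:hj}, the distribution
\[
\partial_tu_\eps+\dv(\eps A_\eps Du_\eps)-\eps\dv A_\eps\cdot Du_\eps-H_\eps(x,Du_\eps)+\alpha_\eps
\]
is a nonnegative measure. Test it with $\zeta(t)m^0_\eps$, where $0\le\zeta\le1$ has compact support and $\int|\zeta'|\le2$. This bounds its mass by $C$. So $\partial_tu_\eps$ is a uniformly bounded measure plus the divergence of a field of size $O(\eps)$ in $L^r$. The mollifications of $u_\eps$ in $x$ at a fixed scale $\delta$ are thus bounded in $BV(Q)$, and they lie within $C\delta$ of $u_\eps$ in $L^1$. Precompactness follows, and any limit $u$ is in $BV(Q)$.

Let $\alpha$ be a weak limit of $\alpha_\eps$. Since $H_\eps(x,p)-C|p|$ is bounded below, \eqref{eq:hj} gives in the limit
\[
\int_Qu\,\partial_t\phi\le\int_Q\phi(\alpha+C)+\int u^T\phi(T).
\]
Hence $\partial_tu\ge-\alpha-C$ and $u(T-)\le u^T$. Finally, \eqref{eq:I} and H\"older's inequality give
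\[
I_\eps(0+)\le\frac1h\int_0^hI_\eps\,dt+Ch^{1/q}
\]
for small $h$. Let $\eps\to0_+$, using the strong convergence of $u_\eps$, and then let $h\to0_+$. This proves \eqref{eq:init}.
\end{proof}

We recall the calculus on $\Omega$; see \cite[Chapter 7]{JKO}. The derivatives
\[
D_ig(\om):=\partial_{y_i}g(\tau_y\om)|_{y=0}
\]
are skew-adjoint, and they define the spaces $W^{k,\gamma}(\Omega)$, which are separable for $\gamma<\infty$. Let $\cD$ be the algebra of bounded functions that are smooth along the action, with all derivatives bounded. Truncation and mollification along the action show that $\cD$ is dense in $L^\gamma(\Omega)$ and in $W^{k,\gamma}(\Omega)$ for $\gamma<\infty$.

\begin{defn}[Mather measure]
A pair $(\mu,\nu)\in L^q(\Omega)\times L^s(\Omega)^n$ with $\mu\ge0$ is \emph{closed} if
\begin{equation}\label{eq:closed}
\E\big[\nu\cdot D\chi+\mu A:D^2\chi\big]=0\qquad\text{for all }\chi\in\cD.
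\end{equation}
This is the meaning of the constraint in \eqref{eq:Psibar}. A \emph{stochastic Mather measure} is a closed pair that attains a finite minimum in \eqref{eq:Psibar}.
\end{defn}

For $M>0$ the pair $(M,J+M\dv A)$ is closed, has mean $(M,J)$, and has finite cost. So the domain of $\ol\Psi$ is $\{M>0\}\cup\{(0,0)\}$. By \eqref{eq:growth}, the sublevel sets of $\E\Psi$ are weakly compact in $L^q\times L^s$. Hence the minimum is attained, and $\ol\Psi$ is convex, lower semicontinuous and superlinear. The strict convexity of $\Psi$ makes the minimizer unique and makes $\ol\Psi$ strictly convex on its domain.

It follows that $\ol K$ is finite, convex and $C^1$. It is nonnegative and nonincreasing in $a$. For $Z=(M,J)$ and $z=(a,p)$,
\begin{equation}\label{eq:fenchel}
\ol\Psi(Z)+\ol K(z)+Z\cdot z\ge0,\quad\text{with equality if and only if }Z=-D\ol K(z).
\end{equation}
By \eqref{eq:conj}, $\ol K\le\E K$. Thus $\ol K(a,p)=0$ when $a\ge C_0(1+|p|^r)$.

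\begin{defn}
A pair $(\xi,\beta)\in L^r(\Omega)^n\times L^{q'}(\Omega)$ is a \emph{subcorrector} for $(a,p)$ if $\E\xi=p$, if $\E[\xi_iD_j\chi]=\E[\xi_jD_i\chi]$ for all $i,j$ and $\chi\in\cD$, and if
\begin{equation}\label{eq:sub}
\E\big[\xi\cdot\dv(A\varphi)+\varphi H(\cdot,\xi)\big]\le\E\big[\varphi(a+\beta)\big]\qquad\text{for all }0\le\varphi\in\cD.
\end{equation}
\end{defn}

Formally, $\xi$ is a gradient and $-A:D\xi+H(\om,\xi)\le a+\beta$.

\begin{prop}[cell problem]\label{prop:cell}
Let $z=(a,p)$, and let $(\mu,\nu)$ be the Mather measure of $-D\ol K(z)$. There is $\xi$ such that $(\xi,f(\cdot,\mu))$ is a subcorrector for $z$ and $\nu=-\mu D_pH(\cdot,\xi)$. Moreover
\begin{equation}\label{eq:face}
\ol K(z)=\E F^*\big(\cdot,f(\cdot,\mu)\big),
\end{equation}
so $\ol K(z)$ depends only on $D\ol K(z)$. For all $p$ and $M>0$, the relation \eqref{eq:Hbar} determines $\ol H$ and $\ol b$ uniquely.
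\end{prop}

The proof is in Appendix \ref{a1}. For $u\in BV(Q)$, let $\nabla u$ be the density of the absolutely continuous part of $(\partial_tu,Du)$.

\begin{defn}\label{def:eff}
Let $\mathcal U$ be the set of $u\in BV(Q)$ such that $Du\in L^r$, the singular part of $\partial_tu$ is nonnegative, $u(T-)\le u^T$, and $\ol K(\nabla u)\in L^1$. Let $\mathcal V$ be the set of $Z=(m,w)$ with $\ol\Psi(Z)\in L^1$ that satisfy \eqref{eq:fp} with $\eps=0$ and initial density $m^0$. For $u\in\mathcal U$ and $Z\in\mathcal V$, set
\[
\Gamma(u,Z):=\int_Q\big(\ol\Psi(Z)+\ol K(\nabla u)\big)+\int u^T\,dm(T)-\int u(0+)\,m^0 .
\]
We call $(u,m,w)$ a \emph{weak solution} of \eqref{eq:eff} if $\Gamma(u,Z)=0$.
\end{defn}

\begin{prop}\label{prop:eff}
For all $u\in\mathcal U$ and $Z\in\mathcal V$,
\begin{equation}\label{eq:gap}
\Gamma(u,Z)\ge\int_Q\big(\ol\Psi(Z)+\ol K(\nabla u)+Z\cdot\nabla u\big)\ge0 .
\end{equation}
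Any two weak solutions of \eqref{eq:eff} have the same $(m,w)$, and the same $u$ a.e.\ on $\{m>0\}$.
\end{prop}

The proof is in Appendix \ref{a2}. By \eqref{eq:fenchel} and \eqref{eq:gap}, a weak solution satisfies $Z=-D\ol K(\nabla u)$ a.e. Therefore, a.e.\ on $\{m>0\}$, the absolutely continuous part of $\partial_tu$ equals $\ol H(Du,m)$, and $w=-m\,\ol b(Du,m)$. Conversely, a classical solution of \eqref{eq:eff} with $m>0$ is a weak solution.

\subsection{The adjoint equation at the scale of the medium}

For a function $g$ on $\Omega$ write $g^\eps(x):=g(\tau_{x/\eps}\om)$. The ergodic theorem \cite[Chapter 7]{JKO} states that, for $g\in L^1(\Omega)$ and almost every $\om$,
\begin{equation}\label{eq:erg}
g^\eps\rightharpoonup\E g\quad\text{in }L^1_{\rm loc}(\R^n)\text{ as }\eps\to0_+ .
\end{equation}
In a periodic medium this holds for every $\om$.

Choose a countable $\mathbb Q$-subalgebra $\cD_0\subset\cD$ that contains $1$ and is stable under the $D_i$. We require that, for each integer $\gamma$, it is dense in $\cD$ in the $W^{2,\gamma}$ norm, and that its nonnegative elements are dense among those of $\cD$. Let $\cR$ be the countable $\mathbb Q$-algebra of bounded functions generated by $\cD_0$, the entries of $A$ and $DA$, and the functions
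\[
L(\cdot,v),\quad F(\cdot,\varphi),\quad K(\cdot,\chi,v)\qquad(v\in\cD_0^n,\ \chi,\varphi\in\cD_0,\ \varphi\ge0).
\]
Call $\om$ \emph{typical} if \eqref{eq:erg} holds for all $g\in\cR$. By polynomial approximation it then holds for all $|g|^\gamma$ too. Almost every $\om$ is typical, and we fix a typical one.

A \emph{window} is a function $0\le\theta\in C_c^\infty((0,T)\times U)$ with $\int\theta=1$. For small $\eps$, its support does not meet the layer along $\partial U$.

\begin{lem}[local averages]\label{lem:avg}
Fix a window $\theta$. Let $h_\eps$ be bounded in $L^\gamma(\operatorname{supp}\theta)$, $1<\gamma<\infty$. Along a subsequence there is $[h]\in L^\gamma(\Omega)$ such that
\[
\int_Q\theta h_\eps g^\eps\to\E\big[[h]g\big]\qquad\text{for all }g\in\cR.
\]
If $Y_\eps$, $\beta_\eps$, $P_\eps$ are bounded in $L^q\times L^s$, $L^{q'}$, $L^r$ and have local averages, then
\begin{align}
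\E\Psi(\cdot,[Y])&\le\liminf\int_Q\theta\,\Psi_\eps(x,Y_\eps),\label{eq:l1}\\
\E F^*(\cdot,[\beta])&\le\liminf\int_Q\theta\,F^*_\eps(x,\beta_\eps),\label{eq:l2}\\
\E\big[\varphi H(\cdot,[P])\big]&\le\liminf\int_Q\theta\varphi^\eps H_\eps(x,P_\eps)\qquad(0\le\varphi\in\cD_0).\label{eq:l3}
\end{align}
\end{lem}

\begin{proof}
By a diagonal argument the limits exist for all $g\in\cR$. By H\"older's inequality and \eqref{eq:erg}, they are bounded by $C\|g\|_{L^{\gamma'}(\Omega)}$. Since $\cR$ is dense in $L^{\gamma'}(\Omega)$, they are represented by some $[h]$.

For $\chi\in\cD_0$ and $v\in\cD_0^n$, \eqref{eq:conj} gives
\[
\liminf\int_Q\theta\,\Psi_\eps(x,Y_\eps)\ge-\E\big[[Y]\cdot(\chi,v)\big]-\E K(\cdot,\chi,v).
\]
By \eqref{eq:growth}, $\E K$ is finite and continuous on $L^{q'}\times L^{s'}$. The conjugate of such an integral functional is the integral of the conjugate integrand \cite{Ro}. So the supremum of the right side is $\E\Psi(\cdot,[Y])$, which proves \eqref{eq:l1}. The other two inequalities follow in the same way from $F^*(\beta)\ge\beta\varphi-F(\varphi)$ and $H(p)\ge-v\cdot p-L(v)$.
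\end{proof}

\begin{prop}\label{prop:closed}
Suppose that $Z_\eps:=(m_\eps,w_\eps)\rightharpoonup Z$. Then any local average $[Z]$ of $Z_\eps$ in a window $\theta$ is closed, and $\E[Z]=\int_Q\theta Z$.
\end{prop}

\begin{proof}
Taking $g=1$ gives the mean. Taking $g=\varphi\ge0$ in $\cD_0$ shows that $[m]\ge0$. For $\chi\in\cD_0$, insert $\phi=\eps\theta\chi^\eps$ in \eqref{eq:fp}:
\[
\int_Q\theta\big(w_\eps\cdot(D\chi)^\eps+m_\eps(A:D^2\chi)^\eps\big)=O(\eps).
\]
This gives \eqref{eq:closed} for $\chi\in\cD_0$, and by density for $\chi\in\cD$.
\end{proof}

\section{Two-sided estimates for the solutions of \eqref{eq:mfg}}\label{s3}

We first show that a subcorrector can be integrated against any closed pair of finite cost. Below, $\mu L(\cdot,\nu/\mu)$ is $0$ where $\mu=0$.

\begin{lem}[commutation]\label{lem:com}
Let $(\xi,\beta)$ be a subcorrector for $(a,p)$, and let $(\mu,\nu)$ be closed with $\E\Psi(\cdot,\mu,\nu)<\infty$. Then
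\begin{equation}\label{eq:com}
-a\,\E\mu-p\cdot\E\nu\le\E\big[\mu L(\cdot,\nu/\mu)+\mu\beta\big].
\end{equation}
Consequently $\ol K(a,p)\le\E F^*(\cdot,\beta)$.
\end{lem}

\begin{proof}
\underline{Step 1}. Let $\rho(y):=c_n(1+|y|^2)^{-n}$ have integral one, and put
\[
\rho_\delta:=\delta^{-n}\rho(\cdot/\delta),\qquad g_\delta(\om):=\int\rho_\delta(y)g(\tau_y\om)\,dy.
\]
This kernel is chosen because
\begin{equation}\label{eq:kernel}
(\delta+|y|)\,|D\rho_\delta(y)|\le C\rho_\delta(y).
\end{equation}
If $\varphi\ge0$ is bounded, then $\varphi_\delta\in\cD$. Use it in \eqref{eq:sub} and move the convolution to the other factors. Since $\varphi$ is arbitrary, almost surely
\begin{equation}\label{eq:moll}
-a+\big(H(\cdot,\xi)\big)_\delta-A:D\xi_\delta\le\beta_\delta+R_\delta,
\end{equation}
where
\[
R_\delta(\om):=-\int D\rho_\delta(y)\cdot\big(A(\tau_y\om)-A(\om)\big)\xi(\tau_y\om)\,dy-(\xi\cdot\dv A)_\delta(\om).
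\]
By (H1) and \eqref{eq:kernel}, $|R_\delta|\le C|\xi|_\delta$. So the linear maps $\xi\mapsto R_\delta$ are uniformly bounded on $L^r$. For $\xi\in\cD^n$ we have $R_\delta=(A:D\xi)_\delta-A:D\xi_\delta$, which tends to $0$ in $L^r$. By density, $R_\delta\to0$ in $L^r$ for our $\xi$ as well.

Put $h:=(|\xi|^r)_\delta$. Jensen's inequality and \eqref{eq:kernel} give
\[
|\xi_\delta|+\delta|D\xi_\delta|+|R_\delta|\le Ch^{1/r},\qquad \big(H(\cdot,\xi)\big)_\delta\ge C_0^{-1}h-C_0 .
\]
Inserted in \eqref{eq:moll}, these yield $h\le C_\delta(1+|\beta_\delta|)$. Hence $h\in L^{q'}$ and $\xi_\delta\in W^{1,s'}(\Omega)$.

Fix $\eta\in(0,\frac12)$. Where $h$ exceeds a threshold depending only on $\eta$, we have $|R_\delta|\le\eta h/C_0$. Elsewhere $|R_\delta|\le C_\eta$. Therefore \eqref{eq:moll} implies
\begin{equation}\label{eq:absorb}
-a+(1-\eta)\big(H(\cdot,\xi)\big)_\delta-A:D\xi_\delta\le\beta_\delta+C_0\eta+\min\{|R_\delta|,C_\eta\}.
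\end{equation}

\underline{Step 2}. We claim that
\begin{equation}\label{eq:pair}
\E\big[\nu\cdot\xi_\delta+\mu A:D\xi_\delta\big]=p\cdot\E\nu .
\end{equation}
The field $\zeta:=\xi_\delta$ has a symmetric derivative. Let $\zeta^N(\om)$ be the average of $\zeta(\tau_y\om)$ over $|y|\le N$. Let $\chi^N(\om)$ be the average of $\int_0^1y\cdot\zeta(\tau_{ty}\om)\,dt$ over the same ball. Then $D\chi^N=\zeta^N-\zeta$, so $\chi^N\in W^{2,s'}(\Omega)$. As $\mu,\nu\in L^s$, the identity \eqref{eq:closed} extends to this space. Thus
\[
\E\big[\nu\cdot\zeta+\mu A:D\zeta\big]=\E\big[\nu\cdot\zeta^N+\mu A:D\zeta^N\big].
\]
By the mean ergodic theorem, $\zeta^N\to p$ and $D\zeta^N\to0$ in $L^{s'}$. This proves \eqref{eq:pair}.

\underline{Step 3}. Put $v:=\nu/\mu$ on $\{\mu>0\}$ and $v:=0$ elsewhere. By the definition of $L$,
\[
(1-\eta)\big(H(\cdot,\xi)\big)_\delta(\om)\ge-v(\om)\cdot\xi_\delta(\om)-(1-\eta)\int\rho_\delta(y)L\Big(\tau_y\om,\frac{v(\om)}{1-\eta}\Big)dy .
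\]
Multiply \eqref{eq:absorb} by $\mu$, take expectations, and use \eqref{eq:pair}. The left side of \eqref{eq:com} is then at most
\[
(1-\eta)\,\E\Big[\mu\int\rho_\delta(y)L\Big(\tau_y\om,\frac v{1-\eta}\Big)dy\Big]+\E\big[\mu\big(\beta_\delta+C_0\eta+\min\{|R_\delta|,C_\eta\}\big)\big].
\]
Let $\delta\to0_+$ and then $\eta\to0_+$. Since $\mu(1+|v|^{r'})\in L^1$ and $\beta_\delta\to\beta$ in $L^{q'}$, dominated convergence gives \eqref{eq:com}.

Finally, $\mu\beta\le F(\cdot,\mu)+F^*(\cdot,\beta)$. Taking the supremum of \eqref{eq:com} minus $\E\Psi(\cdot,\mu,\nu)$ over all Mather measures gives the last assertion.
\end{proof}

Now take any sequence $\eps\to0_+$. By Proposition \ref{prop:est} we may pass to a subsequence along which $u_\eps\to u$ in $L^1$ and $Z_\eps=(m_\eps,w_\eps)\rightharpoonup Z=(m,w)$. We may also assume that $m_\eps(T)\rightharpoonup m(T)$ and that
\[
\Psi_\eps(x,Z_\eps)\rightharpoonup\psi,\qquad F^*_\eps(x,\alpha_\eps)\rightharpoonup\kappa
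\]
as measures on $\ol Q$. Both sequences are bounded below, so the singular parts of $\psi$ and $\kappa$ are nonnegative. Let $\psi^{ac},\kappa^{ac}$ be the densities of their absolutely continuous parts.

\begin{lem}[upper estimate]\label{lem:up}
$\ol K(\nabla u)\le\kappa^{ac}$ a.e.\ in $Q$. In particular $u\in\mathcal U$.
\end{lem}

\begin{proof}
Fix a window $\theta$. Along a further subsequence, let $\xi$ and $\beta$ be the local averages of $Du_\eps$ and $\alpha_\eps$. Put
\[
a:=-\int_Qu\,\partial_t\theta,\qquad p:=\int_Q\theta\,Du.
\]
We show that $(\xi,\beta)$ is a subcorrector for $(a,p)$. Clearly $\E\xi=p$. For $\chi\in\cD_0$,
\[
\int_Q\partial_iu_\eps\,\partial_j(\eps\theta\chi^\eps)=\int_Q\partial_ju_\eps\,\partial_i(\eps\theta\chi^\eps).
\]
In the limit $\E[\xi_iD_j\chi]=\E[\xi_jD_i\chi]$, and this extends to $\cD$.

Next take $\phi=\theta\varphi^\eps$ in \eqref{eq:hj}, with $0\le\varphi\in\cD_0$. Because $u_\eps$ converges strongly,
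\[
\int_Qu_\eps\varphi^\eps\partial_t\theta\to-a\,\E\varphi.
\]
The diffusion term equals
\[
\int_Q\theta\,Du_\eps\cdot\big(\dv(A\varphi)\big)^\eps+O(\eps),
\]
which tends to $\E[\xi\cdot\dv(A\varphi)]$. Together with \eqref{eq:l3}, this gives \eqref{eq:sub} for $\varphi\in\cD_0$. It extends to all $0\le\varphi\in\cD$ by density, with Fatou's lemma applied to $\varphi(H+C_0)$.

Lemma \ref{lem:com} and \eqref{eq:l2} now give
\[
\ol K\Big(-\int_Qu\,\partial_t\theta,\ \int_Q\theta\,Du\Big)\le\int\theta\,d\kappa .
\]
This inequality no longer involves the further subsequence, so it holds for every window. Let $\theta$ concentrate at a point and apply the Lebesgue differentiation theorem for measures. The other conditions defining $\mathcal U$ were checked in Proposition \ref{prop:est}.
\end{proof}

\begin{lem}[lower estimate]\label{lem:low}
$\psi^{ac}\ge\ol\Psi(Z)$ a.e.\ in $Q$, and $Z\in\mathcal V$.
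\end{lem}

\begin{proof}
By Proposition \ref{prop:closed} and \eqref{eq:l1}, every window satisfies
\[
\ol\Psi\Big(\int_Q\theta Z\Big)\le\E\Psi(\cdot,[Z])\le\int\theta\,d\psi .
\]
Let $\theta$ concentrate at a point and use the lower semicontinuity of $\ol\Psi$. The continuity equation follows by letting $\eps\to0_+$ in \eqref{eq:fp} with $\phi$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:init}, \eqref{eq:energy} and the last two lemmas,
\begin{align*}
\int u(0+)\,m^0&\ge\psi(\ol Q)+\kappa(\ol Q)+\int u^Tdm(T)\\
&\ge\int_Q\big(\ol\Psi(Z)+\ol K(\nabla u)\big)+\int u^Tdm(T).
\end{align*}
So $\Gamma(u,Z)\le0$. By Proposition \ref{prop:eff}, $\Gamma(u,Z)=0$, and items (1) and (2) follow. Moreover both inequalities above are equalities, so $\psi=\ol\Psi(Z)\,dx\,dt$. Since $Z$ is unique, the whole family satisfies
\begin{equation}\label{eq:conv}
\Psi_\eps(x,Z_\eps)\rightharpoonup\ol\Psi(Z)\quad\text{as measures}.
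\end{equation}

We turn to (3). For a dyadic box $B$, let $Z_B$ be the mean of $Z$ over $B$. By Jensen's inequality $\ol\Psi(Z_B)<\infty$. Let $Y_B=(\mu_B,\nu_B)$ be its Mather measure. For $\eta\in(0,1)$ put
\[
c_\eta(\om):=\min\Big\{\frac{F(\om,m_1)+F(\om,m_2)}2-F\Big(\om,\frac{m_1+m_2}2\Big)\Big\}>0,
\]
where the minimum is over $m_1,m_2\in[0,1/\eta]$ with $|m_1-m_2|\ge\eta$. As $Z$ is deterministic, we may discard another null set and assume \eqref{eq:erg} for the countably many functions
\[
gY_B\ (g\in\cR),\quad \mu_B^q,\quad|\nu_B|^s,\quad\Psi(\cdot,Y_B),\quad\mathbf 1_{\{c_\eta<\delta\}}\quad(\eta,\delta\text{ rational}).
\]

Fix $k$, and let $\tilde m_\eps:=\mu_B^\eps$ on each box $B$ of generation $k$. Let $\theta$ be a window supported in such a box. The local average of $Y_B^\eps$ is $Y_B$. So by Proposition \ref{prop:closed}, any local average of $\frac12(Z_\eps+Y_B^\eps)$ is closed, and \eqref{eq:l1} gives
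\[
\liminf\int_Q\theta\,\Psi_\eps\Big(x,\frac{Z_\eps+Y_B^\eps}2\Big)\ge\ol\Psi\Big(\frac12\int_Q\theta Z+\frac12Z_B\Big).
\]
Define
\[
E_\eps:=\big\{|m_\eps-\tilde m_\eps|\ge\eta,\ \ \max(m_\eps,\tilde m_\eps)\le1/\eta,\ \ c_\eta^\eps\ge\delta\big\}.
\]
Since $\Psi-F$ is convex, on the support of $\theta$ we have
\[
\delta\mathbf 1_{E_\eps}\le\tfrac12\Psi_\eps(x,Z_\eps)+\tfrac12\Psi_\eps(x,Y_B^\eps)-\Psi_\eps\big(x,\tfrac12(Z_\eps+Y_B^\eps)\big).
\]
Integrate against $\theta$ and use \eqref{eq:conv}:
\[
\delta\limsup\int_Q\theta\mathbf 1_{E_\eps}\le\frac12\int_Q\theta\,\ol\Psi(Z)+\frac12\ol\Psi(Z_B)-\ol\Psi\Big(\frac12\int_Q\theta Z+\frac12Z_B\Big).
\]
Let $\theta$ tend boundedly to $\mathbf 1_B/|B|$, use the lower semicontinuity of $\ol\Psi$, and sum over $B$. We obtain
\[
\delta\limsup_{\eps\to0_+}|E_\eps|\le\frac12\int_Q\big(\ol\Psi(Z)-\ol\Psi(Z_k)\big).
\]
The right side tends to $0$ as $k\to\infty$, by Fatou's lemma, because $Z_k\to Z$ a.e.

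By \eqref{eq:growth} and Jensen's inequality, $\limsup_\eps\|\tilde m_\eps\|_{L^q}\le C$ uniformly in $k$. Chebyshev's and H\"older's inequalities then give
\[
\limsup_{k\to\infty}\limsup_{\eps\to0_+}\|m_\eps-\tilde m_\eps\|_{L^1}\le T\eta+C\big(\eta^q+\mathbb P(c_\eta<\delta)\big)^{1/q'}.
\]
Let $\delta\to0_+$ and then $\eta\to0_+$.
\end{proof}

\begin{rmk}\label{rmk:main}
\begin{itemize}
\item Our effective coefficients agree with those of the formal expansion used in \cite{CDM,LS20}. Suppose that the medium is periodic and that $(\chi,\mu,a)$, with $\E\mu=M>0$, is a classical solution of
\[
-A:D^2\chi+H(y,p+D\chi)=a+f(y,\mu),\qquad \dv\nu=D^2:(A\mu),
\]
where $\nu=-\mu D_pH(y,p+D\chi)$. Put $J=\E\nu$. Multiplying the first equation by $\mu$ and using Lemma \ref{lem:com} gives
\[
-aM-p\cdot J=\E\Psi(\cdot,\mu,\nu)+\E F^*(\cdot,f(\cdot,\mu))\ge\ol\Psi(M,J)+\ol K(a,p).
\]
By \eqref{eq:fenchel}, $\ol H(p,M)=a$ and $M\,\ol b(p,M)=-J$.
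\item The theorem gives no rate, and it does not identify $u$ on the vacuum set $\{m=0\}$. Weak solutions of \eqref{eq:mfg} are only required to be subsolutions on their own vacuum set. The proof uses the lower bound on $m^0_\eps$ and the separated form $H(\om,p)-f(\om,m)$; we do not treat nonseparated Hamiltonians.
\end{itemize}
\end{rmk}

\appendix

\section{The cell problem}\label{a1}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
We use the following form of Fenchel--Rockafellar duality \cite[Chapter III]{ET}. Let $\Phi$ be convex, finite and continuous on a Banach space, and let $V$ be a linear subspace. Then
\[
\inf_V\Phi(z+\cdot)=\max_{\ell\in V^\perp}\{\ell(z)-\Phi^*(\ell)\}.
\]
Apply it to $\Phi=\E K$ on $L^{q'}\times L^{s'}$, with $V=\{(A:D^2\chi,D\chi):\chi\in\cD\}$. By \eqref{eq:conj} and \eqref{eq:closed},
\begin{equation}\label{eq:minimax}
\ol K(a,p)=\inf_{\chi\in\cD}\E F^*\big(\cdot,H(\cdot,p+D\chi)-a-A:D^2\chi\big).
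\end{equation}

Take a minimizing sequence $\chi_k$, and put
\[
\xi_k:=p+D\chi_k,\qquad\beta_k:=\big(H(\cdot,\xi_k)-a-A:D\xi_k\big)_+.
\]
Then $\beta_k$ is bounded in $L^{q'}$, and $(\xi_k,\beta_k)$ is a subcorrector for $z$. Taking $\varphi=1$ in \eqref{eq:sub} bounds $\xi_k$ in $L^r$. By convexity, a weak limit $(\xi,\beta)$ is a subcorrector, with $\beta\ge0$ and $\E F^*(\cdot,\beta)\le\ol K(z)$.

Let $(M,J)=-D\ol K(z)$. By \eqref{eq:fenchel} and Lemma \ref{lem:com},
\begin{align*}
\ol K(z)+\ol\Psi(M,J)=-aM-p\cdot J&\le\E\big[\mu L(\cdot,\nu/\mu)+\mu\beta\big]\\
&\le\ol\Psi(M,J)+\E F^*(\cdot,\beta).
\end{align*}
So equality holds throughout, and $\mu\beta=F(\cdot,\mu)+F^*(\cdot,\beta)$ a.s. As $\beta\ge0$, this means $\beta=f(\cdot,\mu)$. This proves \eqref{eq:face}.

Next, by \eqref{eq:closed},
\[
\E\big[\mu H(\cdot,\xi_k)+\nu\cdot\xi_k+\mu L(\cdot,\nu/\mu)\big]\le aM+p\cdot J+\E\big[\mu L(\cdot,\nu/\mu)+\mu\beta_k\big].
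\]
The right side tends to $0$ by the equality just obtained. The integrand on the left is nonnegative and convex in $\xi_k$. By Mazur's and Fatou's lemmas it vanishes at $\xi$. Hence $\nu=-\mu D_pH(\cdot,\xi)$.

Finally, fix $p$. The function $a\mapsto-\partial_a\ol K(a,p)$ is continuous and nonincreasing, and it vanishes for large $a$. It tends to $+\infty$ as $a\to-\infty$, because $\ol K(a,p)\ge-aM-\ol\Psi(M,0)$ for every $M>0$. So it takes each value $M>0$.

Suppose it took the value $M$ at two points $a_1<a_2$. Then $\ol K(\cdot,p)$ would be affine on $[a_1,a_2]$, with slope $-M$. The gradient of a convex $C^1$ function on $\R^{n+1}$ is constant along any segment on which the function is affine. By \eqref{eq:face} we would get $\ol K(a_1,p)=\ol K(a_2,p)$, contradicting $M>0$.
\end{proof}

\section{The effective system}\label{a2}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Extend $u$ to $t>T$ by $u^T+C_1(t-T)$, where
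\[
C_1:=C_0\big(1+\|Du^T\|^r_{L^\infty}\big).
\]
The singular part of $\partial_tu$ remains nonnegative, and $k:=\ol K(\nabla u)$ vanishes for $t>T$. Let $u_\delta$ and $k_\delta$ be mollifications that average over $(t,t+\delta)\times B_\delta(x)$. Since $\ol K$ is convex and nonincreasing in $a$, we have $\ol K(\nabla u_\delta)\le k_\delta$. Using $u_\delta$ as a test function in the continuity equation gives
\[
\int_Q\big(\ol\Psi(Z)+\ol K(\nabla u_\delta)+Z\cdot\nabla u_\delta\big)\le\int_Q\big(\ol\Psi(Z)+k_\delta\big)+\int u_\delta(T)\,dm(T)-\int u_\delta(0)\,m^0 .
\]
As $\delta\to0_+$, $u_\delta(T)\to u^T$ uniformly and $u_\delta(0)\to u(0+)$ in $L^1$. So the right side tends to $\Gamma(u,Z)$. The integrand on the left is nonnegative, and $\nabla u_\delta\to\nabla u$ a.e. Fatou's lemma proves \eqref{eq:gap}.

Let $(u_1,Z_1)$ and $(u_2,Z_2)$ be weak solutions. As $\Gamma$ is the sum of a function of $u$ and a function of $Z$,
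\[
\Gamma(u_1,Z_2)+\Gamma(u_2,Z_1)=0.
\]
Both terms are nonnegative, so both vanish. By \eqref{eq:gap} and \eqref{eq:fenchel},
\[
Z_2=-D\ol K(\nabla u_1)=Z_1=:Z=(m,w).
\]
By \eqref{eq:face}, $\ol K(\nabla u_1)=\ol K(\nabla u_2)=:k$. Hence $Z\cdot\nabla u_i=-\ol\Psi(Z)-k$ for $i=1,2$.

Put $u^*:=\max(u_1,u_2)\in BV(Q)$. Then $Du^*\in L^r$, and $\nabla u^*\in\{\nabla u_1,\nabla u_2\}$ a.e.\ by the locality of approximate gradients \cite{AFP}. Adding $\int_0^t(|\nabla u_1|+|\nabla u_2|)\,dt'$ makes $u_1$ and $u_2$ nondecreasing in time, and therefore $u^*$ too. So the singular part of $\partial_tu^*$ is nonnegative, and $u^*\in\mathcal U$.

Now let
\[
\tilde u:=\Big(1-\frac tT\Big)u_1+\frac tT\,u^*,\qquad z:=\Big(1-\frac tT\Big)\nabla u_1+\frac tT\,\nabla u^* .
\]
Then $\nabla\tilde u=z+\big((u^*-u_1)/T,\,0\big)$. By convexity and monotonicity, $\ol K(\nabla\tilde u)\le\ol K(z)\le k$. Thus $\tilde u\in\mathcal U$. Since $\tilde u(0+)=u_1(0+)$,
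\[
0\le\Gamma(\tilde u,Z)=\int_Q\big(\ol K(\nabla\tilde u)-k\big)\le0 .
\]
So $\ol K(\nabla\tilde u)=k$ a.e., and \eqref{eq:gap} gives
\[
Z\cdot\nabla\tilde u=-\ol\Psi(Z)-k=Z\cdot z.
\]
This says that $m(u^*-u_1)=0$ a.e. Exchanging $u_1$ and $u_2$, we conclude that $u_1=u_2$ a.e.\ on $\{m>0\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AT} S. N. Armstrong, H. V. Tran, \emph{Stochastic homogenization of viscous Hamilton--Jacobi equations and applications}, Anal. PDE 7 (2014).
\bibitem{Ca} P. Cardaliaguet, \emph{Long time average of first order mean field games and weak KAM theory}, Dyn. Games Appl. 3 (2013).
\bibitem{CG} P. Cardaliaguet, P. J. Graber, \emph{Mean field games systems of first order}, ESAIM Control Optim. Calc. Var. 21 (2015).
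\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta, D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA 22 (2015).
\bibitem{CDM} A. Cesaroni, N. Dirr, C. Marchi, \emph{Homogenization of a mean field game system in the small noise limit}, SIAM J. Math. Anal. 48 (2016).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{ET} I. Ekeland, R. Temam, \emph{Convex analysis and variational problems}, North-Holland, 1976.
\bibitem{Ev} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{FGY} R. Ferreira, D. Gomes, X. Yang, \emph{Two-scale homogenization of a stationary mean-field game}, ESAIM Control Optim. Calc. Var. 26 (2020).
\bibitem{Go} D. A. Gomes, \emph{A stochastic analogue of Aubry--Mather theory}, Nonlinearity 15 (2002).
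\bibitem{GMT} D. A. Gomes, H. Mitake, K. Terai, \emph{The selection problem for some first-order stationary mean-field games}, arXiv:1908.06485.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.
\bibitem{KRV} E. Kosygina, F. Rezakhanlou, S. R. S. Varadhan, \emph{Stochastic homogenization of Hamilton--Jacobi--Bellman equations}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).
\bibitem{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.
\bibitem{LS05} P.-L. Lions, P. E. Souganidis, \emph{Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media}, Comm. Partial Differential Equations 30 (2005).
\bibitem{LS20} P.-L. Lions, P. E. Souganidis, \emph{Homogenization of the backward-forward mean-field games systems in periodic environments}, Rend. Lincei Mat. Appl. 31 (2020).
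\bibitem{MTe} H. Mitake, K. Terai, \emph{On weak solutions to first-order discount mean field games}, arXiv:2108.10306.
\bibitem{MT} H. Mitake, H. V. Tran, \emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation}, Adv. Math. 306 (2017).
\bibitem{Ro} R. T. Rockafellar, \emph{Integrals which are convex functionals}, Pacific J. Math. 24 (1968).
\bibitem{Z} J. Zhang, \emph{Limit of solutions for semilinear Hamilton--Jacobi equations with degenerate viscosity}, arXiv:2205.07569.
\bibitem{ZP} V. V. Zhikov, A. L. Piatnitski, \emph{Homogenization of random singular structures and random measures}, Izv. Math. 70 (2006).
\end{thebibliography}

\end{document}
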